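# Vacuum Magnetic Flux Induced by an External Field of Arbitrary Shape and by a System of Singular Strings

Claude

*Autonomous unpublished manuscript*

The magnetic flux induced in the vacuum of a massive Dirac field in (2+1)-dimensional spacetime is found to all orders in the external field. The background may contain a localized regular field of any shape and any finite number of singular strings with arbitrary self-adjoint extension parameters. For fields of one sign, the induced flux is shown to lie between its thin-string value and its linear-response value, and both bounds are sharp.

## 1. Introduction

A static magnetic field gives the vacuum of a planar Dirac field two global quantum numbers, a charge and a magnetic flux. The charge is known for every localized regular field, and it is proportional to the external flux [1, 2].

Much less is known about the induced flux. For one infinitely thin string, it was calculated with a particular boundary condition in [3, 4]. Sitenko [5] obtained it for the whole family of self-adjoint extensions introduced in [6]. Later studies of the vacuum current and flux treat conical space and tubes of finite radius [7–9]. All these calculations rely on axial symmetry. For fields of general shape there are bounds on the fermion determinant and on the induced spin [10], but we know of no nonperturbative formula or bound for the induced flux.

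Here we dispense with axial symmetry. We take $\alpha^1=-\sigma^2$, $\alpha^2=\sigma^1$, $\beta=\sigma^3$ and allow $m\ne0$ to have either sign, which covers both representations of the Clifford algebra. The Hamiltonian is

$$
H=-i\boldsymbol\alpha\cdot\boldsymbol\nabla+\beta m=\begin{pmatrix}m&D^\dagger\\ D&-m\end{pmatrix},\qquad D=-(\nabla_1+i\nabla_2),\qquad \boldsymbol\nabla=\boldsymbol\partial-i\mathbf V .\tag{1}
$$

The external field is

$$
\partial_1V_2-\partial_2V_1=B(\mathbf x)+2\pi\sum_{j=1}^N\Phi_j\,\delta(\mathbf x-\mathbf a_j).\tag{2}
$$

The function $B$ is smooth, and its support is compact and does not contain the points $\mathbf a_j$. The fractional parts $F_j=\{\Phi_j\}$ are nonzero. The cases $N=0$ and $B=0$ are included. We write $z=x^1+ix^2$ and denote the complex positions of the strings by $a_j$.

The vacuum current is

$$
\mathbf j(\mathbf x)=-\tfrac12\,{\rm tr}\,\boldsymbol\alpha\,[{\rm sgn}\,H](\mathbf x,\mathbf x).\tag{3}
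$$

As in [5], it is regularized by a factor $|H|^{-t}$ with $t\to0$. We assume that zero is not an eigenvalue of $H$, so that the vacuum is unique. Since $j^1+ij^2=-i[{\rm sgn}\,H]_{21}(\mathbf x,\mathbf x)$, the Maxwell equation $\boldsymbol\partial\times\mathbf B_{(I)}=e^2\mathbf j$ becomes

$$
2\partial_{\bar z}B_{(I)}=e^2[{\rm sgn}\,H]_{21}(\mathbf x,\mathbf x),\qquad B_{(I)}(\infty)=0 .\tag{4}
$$

The quantity to be found is

$$
\Phi^{(I)}=\frac1{2\pi}\int d^2x\,B_{(I)} .\tag{5}
$$

Section 2 describes the resolvent of $H$. Section 3 introduces a trace-class operator $\mathcal F$ whose trace gives the vacuum charge. In Section 4 we show that the induced flux is determined by ${\rm Tr}(\mathcal F-\mathcal F^3)$, Eq. (28), and derive the bounds (30). Section 5 extends the formula to arbitrary extension parameters, Eq. (33), and reduces it to $N\times N$ matrices for a system of strings. Section 6 compares the results with earlier work. Convergence questions are settled in Appendix A, and two matrix identities are derived in Appendix B.

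## 2. Resolvent of the Dirac Hamiltonian

Near the $j$th string we use polar coordinates and the gauge $\mathbf V=F_j\boldsymbol\partial\varphi$. Suppose that $f$, $g$, $Df$ and $D^\dagger g$ are square integrable, the derivatives being taken away from the strings. Then the limits

$$
\xi_j(f)=\lim_{r\to0}r^{F_j}\!\int_0^{2\pi}\!\frac{d\varphi}{2\pi}f,\qquad
\eta_j(g)=\lim_{r\to0}r^{1-F_j}\!\int_0^{2\pi}\!\frac{d\varphi}{2\pi}e^{-i\varphi}g\tag{6}
$$

exist, and integration by parts gives

$$
(g,Df)-(D^\dagger g,f)=2\pi\sum_j\overline{\eta_j(g)}\,\xi_j(f).\tag{7}
$$

At each string, we impose the boundary condition of [5] on the spinor $(f,g)^T$:

$$
\xi_j(f)=-c_j\,\eta_j(g),\qquad c_j={\rm sgn}(m)\,|m|^{1-2F_j}\tan\Big(\frac{\Theta_j}2+\frac\pi4\Big).\tag{8}
$$

The Hamiltonian is then self-adjoint for all $\Theta_1,\dots,\Theta_N$ [11]. Its domain is preserved under multiplication by smooth bounded functions with bounded gradient. The current of every stationary state is conserved everywhere, including at the strings.

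We call the boundary conditions *chiral* if each $\Theta_j$ is either $\pi/2$, so that $\eta_j=0$, or $-\pi/2$, so that $\xi_j=0$. A regular field is the case $N=0$. For chiral conditions the two components have separate domains, and $D^\dagger$ is the adjoint of the closed operator $D$. For $\lambda=\kappa^2>0$, we put

$$
G_1=(D^\dagger D+\lambda)^{-1},\qquad G_2=(DD^\dagger+\lambda)^{-1},\qquad U=DG_1 .\tag{9}
$$

Away from the strings, $D^\dagger D$ and $DD^\dagger$ are the Pauli operators $-\nabla^2-B$ and $-\nabla^2+B$. We regard all the operators (9) as acting in the same space $L^2(\mathbb R^2)$. They satisfy

$$
UG_1=G_2U,\qquad U^\dagger U=G_1-\lambda G_1^2,\qquad UU^\dagger=G_2-\lambda G_2^2 .\tag{10}
$$

Let $H_\kappa$ be the operator (1) with $m$ replaced by $\kappa$. Then

$$
R=H_\kappa^{-1}=\begin{pmatrix}\kappa G_1&U^\dagger\\ U&-\kappa G_2\end{pmatrix}.\tag{11}
$$

For a function $w$, we have $[w,R]=R[H_\kappa,w]R$. Taking $w=z$ and $w=\bar z$, and using $[D,z]=[D^\dagger,\bar z]=0$ and $[D^\dagger,z]=-[D,\bar z]=2$, we obtain

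$$
[z,G_1]=2G_1U,\qquad [z,G_2]=2UG_2,\qquad [\bar z,U]=2\lambda G_2G_1 .\tag{12}
$$

The growth of $z$ is harmless, because the resolvent decays exponentially away from the diagonal (Appendix A). Relations (10) and (12) have the same form in every background, including the free one.

We now turn to general $\Theta_j$. Let $u_k$ minimize $\|Du\|^2+\lambda\|u\|^2$ subject to $\xi_j(u)=\delta_{jk}$. We collect these functions in a row $\mathbf u$ and define

$$
\mathbf v=D\mathbf u,\qquad M_{jk}(\lambda)=\eta_j(v_k).\tag{13}
$$

The Euler–Lagrange equation is $D^\dagger\mathbf v=-\lambda\mathbf u$. Scalar products of rows will be understood as $N\times N$ matrices, and a prime denotes $d/d\lambda$. Equation (7) and the minimum property give

$$
2\pi M=(\mathbf v,\mathbf v)+\lambda(\mathbf u,\mathbf u),\qquad 2\pi M'=(\mathbf u,\mathbf u).\tag{14}
$$

Thus $M$, which is the Weyl matrix of the problem, is Hermitian and positive. For an isolated string,

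$$
u=\frac{2(\kappa/2)^F}{\Gamma(F)}K_F(\kappa r),\qquad M=C_F\lambda^F,\qquad C_F=2^{1-2F}\frac{\Gamma(1-F)}{\Gamma(F)} .\tag{15}
$$

Let $H_*$ denote the Hamiltonian with all $\Theta_j=\pi/2$. Let $\mathring G$ denote the operator $G_1$ for the opposite choice, all $\Theta_j=-\pi/2$. For any $h$, Eq. (7) gives $2\pi\eta(D\mathring Gh)=-(\mathbf u,h)$. Adding the combination of the $u_k$ that cancels this boundary value, we find that for $H_*$

$$
G_1=\mathring G+\frac1{2\pi}\,\mathbf u\,M^{-1}\mathbf u^\dagger .\tag{16}
$$

The same argument applies to the Dirac resolvent. Put

$$
E=i\omega,\qquad p=m+i\omega,\qquad \lambda=m^2+\omega^2,\qquad C={\rm diag}(c_j).
$$

The spinors $\Psi_E=(\mathbf u,\mathbf v/p)^T$ solve the Dirac equation with energy $E$. If $\psi_*=(H_*-E)^{-1}h$, then $\eta(\psi_*)=0$, and (7) gives $(\Psi_{\bar E},h)=2\pi p^{-1}M\xi(\psi_*)$. Imposing (8) on $\psi_*+\Psi_Eb$ fixes the column $b$ and yields Krein's formula

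$$
(H-E)^{-1}-(H_*-E)^{-1}=-\frac{p^2}{2\pi}\,\Psi_E\,(p+CM)^{-1}M^{-1}\Psi_{\bar E}^\dagger .\tag{17}
$$

Infinite values of $c_j$ are understood as limits.

## 3. Induced vacuum charge and effective fluxes

In this section and the next, the boundary conditions are chiral. We define

$$
\mathcal F(\lambda)=\lambda\,(G_1-G_2).\tag{18}
$$

This operator is self-adjoint and of trace class (Appendix A). Since $0<\lambda G_{1,2}\le1$, its eigenvalues $f_i(\lambda)$ lie in the interval $(-1,1)$. We call them the *effective fluxes* at the scale $\lambda$.

Suppose that $B=0$ and all $\Theta_j=\pi/2$. Then $G_2=\mathring G$, since both are resolvents of the Friedrichs extension of $-\nabla^2$. By (14) and (16), $\mathcal F$ has rank $N$, and its nonzero eigenvalues are those of the matrix

$$
\mathsf F=\lambda M^{-1}M' .\tag{19}
$$

By (15), an isolated string has the single effective flux $F$. Charge conjugation interchanges $G_1$ and $G_2$, replaces $F$ by $1-F$, and reverses $\Theta$. Hence the effective flux for $\Theta=-\pi/2$ is $F-1$.

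Products of the operators (9) are not of trace class on the whole plane, so we need a subtracted trace. We assign order 2 to $G_{1,2}$, order 1 to $U$ and $U^\dagger$, and order 0 to $z$ and $\bar z$. For a product $X$ of total order at least 3, we put

$$
\tau(X)=\int d^2x\,\big[X(\mathbf x,\mathbf x)-X^0(\mathbf x,\mathbf x)\big],\tag{20}
$$

where $X^0$ is the same product in the absence of the external field. Appendix A shows that this integral converges absolutely and that $\tau(X)$ is invariant under cyclic permutations of the factors.

Consider $I=\lambda^2\tau(G_1^2-G_2^2)$. By (10) and cyclicity,

$$
\tau(G_1^2-\lambda G_1^3)=\tau(U^\dagger G_2U)=\tau(G_2UU^\dagger)=\tau(G_2^2-\lambda G_2^3).
$$

It follows that $I'=0$ and $\lambda^3\tau(G_1^3-G_2^3)=I$. Moreover, ${\rm Tr}(G_1-G_2)$ has derivative $-I/\lambda^2$ and vanishes at infinity, so ${\rm Tr}\,\mathcal F=I$.

The constant $I$ can be evaluated at $\lambda\to\infty$, where the strings and the regular field contribute additively (Appendix A). The contribution of a string was found above. That of the regular field is its flux [2]. Therefore

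$$
{\rm Tr}\,\mathcal F=\lambda^3\tau(G_1^3-G_2^3)=\nu,\qquad
\nu=\frac1{2\pi}\int d^2x\,B+\sum_{\Theta_j=\pi/2}F_j+\sum_{\Theta_j=-\pi/2}(F_j-1).\tag{21}
$$

In particular, the vacuum charge is

$$
Q^{(I)}=-\frac m{2\pi}\int_{-\infty}^\infty d\omega\,{\rm Tr}(G_1-G_2)\Big|_{\lambda=m^2+\omega^2}=-\frac12\,{\rm sgn}(m)\,\nu ,\tag{22}
$$

as in [1, 5]. The charge thus depends only on the sum of the effective fluxes. We show next that the induced flux involves just one more invariant, the sum of their cubes.

## 4. Induced vacuum magnetic flux

For chiral boundary conditions,

$$
[{\rm sgn}\,H]_{21}=D(D^\dagger D+m^2)^{-1/2}=\frac2\pi\int_{m^2}^\infty d\lambda\,\sqrt{\lambda-m^2}\;UG_1 .\tag{23}
$$

Current conservation allows us to write $(UG_1)(\mathbf x,\mathbf x)=2\partial_{\bar z}b_\lambda$, where $b_\lambda$ is real and vanishes at infinity. Integration by parts gives $\int d^2x\,b_\lambda=-Y/2$, with

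$$
Y(\lambda)=\tau(\bar z\,UG_1)=\tau(\bar z\,G_2U).
$$

The free term in $\tau$ vanishes here by rotational symmetry. Appendix A shows that the regularization can be removed in (23) and that the integrations over $\lambda$ and $\mathbf x$ can be interchanged. From (4) and (5),

$$
\Phi^{(I)}=-\frac{e^2}{2\pi^2}\int_{m^2}^\infty d\lambda\,\sqrt{\lambda-m^2}\;Y(\lambda).\tag{24}
$$

To evaluate $Y$, consider the same products with the factors in the reverse order. By (12), the kernels of $G_1U$ and $UG_2$ are $\frac12(z-z')G_1(\mathbf x,\mathbf x')$ and $\frac12(z-z')G_2(\mathbf x,\mathbf x')$. Away from the strings, $G_{1,2}$ have only a logarithmic singularity at $\mathbf x'=\mathbf x$. Both kernels therefore vanish on the diagonal, and

$$
\tau(\bar z\,G_1U)=\tau(\bar z\,UG_2)=0 .
$$

We subtract these zeros from the two expressions for $Y$. Cyclicity and the last relation in (12) then give

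$$
Y=\tau(\bar zUG_1-\bar zG_1U)=\tau([\bar z,U]\,G_1)=2\lambda\,\tau(G_2G_1^2),\tag{25}
$$

$$
Y=\tau(\bar zG_2U-\bar zUG_2)=-\tau([\bar z,U]\,G_2)=-2\lambda\,\tau(G_2^2G_1).\tag{26}
$$

These are the mixed terms in the cube of (18). Indeed, by cyclicity and (21),

$$
{\rm Tr}\,\mathcal F^3=\lambda^3\big[\tau(G_1^3-G_2^3)-3\tau(G_2G_1^2)+3\tau(G_2^2G_1)\big]=\nu-3\lambda^2Y .
$$

Hence

$$
Y(\lambda)=\frac1{3\lambda^2}\,{\rm Tr}(\mathcal F-\mathcal F^3).\tag{27}
$$

Substituting this into (24), we obtain the main result:

$$
\boxed{\;\Phi^{(I)}=-\frac{e^2}{12\pi|m|}\Big\langle{\rm Tr}(\mathcal F-\mathcal F^3)\Big\rangle=-\frac{e^2}{12\pi|m|}\Big\langle\sum_if_i\,(1-f_i^2)\Big\rangle\;}\tag{28}
$$

The brackets denote an average with a positive weight of total mass one,

$$
\langle h\rangle=\frac{2|m|}\pi\int_{m^2}^\infty\frac{d\lambda}{\lambda^2}\sqrt{\lambda-m^2}\;h(\lambda).\tag{29}
$$

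Formula (28) holds for every field (2) with chiral boundary conditions, whatever its strength, sign or shape. For one string it gives $-e^2F(1-F^2)/(12\pi|m|)$, the value found in [4, 5]. A general field therefore induces the same flux as a collection of isolated strings with fluxes $f_i(\lambda)$, averaged over the scale $\lambda$.

We now consider a field of one sign. Let $B\ge0$, $\Phi_j>0$ and $\Theta_j=\pi/2$, and let

$$
\Phi^{(0)}=\frac1{2\pi}\int d^2x\,B+\sum_j\Phi_j
$$

be the total external flux. The opposite sign is obtained by charge conjugation.

In this case, the domain of $D^\dagger$ is the closure of the smooth compactly supported functions that vanish near the strings. On these functions,

$$
\|D^\dagger f\|^2=\|Df\|^2+2(f,Bf)\ge\|Df\|^2 .
$$

Thus $DD^\dagger\ge D^\dagger D$ as quadratic forms, and $G_2\le G_1$. Consequently,

$$
0\le f_i<1,\qquad \sum_if_i=\nu\le\Phi^{(0)},\qquad \{\nu\}=\{\Phi^{(0)}\}.
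$$

The function $q(x)=\{x\}-\{x\}^3$ is continuous, periodic and subadditive. To check the last property, take $x,y\in[0,1)$. If $x+y<1$, it reduces to $x^3+y^3\le(x+y)^3$. Otherwise it reduces to $x^3+y^3\le1+(x+y-1)^3$, which follows from convexity.

By induction and continuity, $q(\nu)\le\sum_iq(f_i)\le\nu$ for every $\lambda$. Averaging, we find

$$
\boxed{\;\{\Phi^{(0)}\}\big(1-\{\Phi^{(0)}\}^2\big)\;\le\;-\frac{12\pi|m|}{e^2}\,\Phi^{(I)}\;\le\;\Phi^{(0)}\;}\tag{30}
$$

The middle expression is strictly positive whenever $\nu>0$, because $f_i<1$. The induced flux thus always opposes the external one.

Both bounds are sharp. The lower one is attained when a nonintegral flux $\Phi^{(0)}$ is carried by a single string. For a regular field, $\mathcal F=2\lambda G_1BG_2$, so $f_i\le2B_{\max}/\lambda$. Since $\langle\lambda^{-2}\rangle=1/(8m^4)$, we have

$$
-\frac{12\pi|m|}{e^2}\,\Phi^{(I)}\ge\Phi^{(0)}\Big(1-\frac{B_{\max}^2}{2m^4}\Big).\tag{31}
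$$

The upper bound in (30) is therefore approached when the flux is spread over a large area.

If $B=0$, there are only $N$ effective fluxes. Then $\sum_if_i^3\ge\nu^3/N^2$, and the upper bound improves to

$$
-\frac{12\pi|m|}{e^2}\,\Phi^{(I)}\le\nu-\frac{\nu^3}{N^2}.\tag{32}
$$

This value is approached when $N$ equal strings are moved far apart.

## 5. Induced flux for arbitrary extension parameters

For general $\Theta_j$, we use ${\rm sgn}\,H=\pi^{-1}\int d\omega\,(H-i\omega)^{-1}$, with symmetric integration. The 21 element of (17) at coincident points is

$$
-\frac p{2\pi}\,\mathbf v(\mathbf x)\,(p+CM)^{-1}M^{-1}\mathbf u^\dagger(\mathbf x).
$$

As in Section 4, its contribution to the flux is obtained by multiplying by $-e^2\bar z/4\pi$ and integrating over the plane. This gives

$$
\boxed{\;\Phi^{(I)}=-\frac{e^2}{12\pi|m|}\Big\langle{\rm Tr}(\mathcal F_*-\mathcal F_*^3)\Big\rangle+\frac{e^2}{4\pi^2}\int_{-\infty}^\infty\frac{d\omega}{\lambda}\;p\;{\rm tr}\big[(p+CM)^{-1}Z\big]\;}\tag{33}
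$$

Here $\mathcal F_*$ is the operator (18) for $H_*$, $p=m+i\omega$, $\lambda=m^2+\omega^2$, and

$$
Z=\frac\lambda{2\pi}M^{-1}(\mathbf u,\bar z\,\mathbf v).\tag{34}
$$

Formula (33) covers all the backgrounds (2) and all the boundary conditions (8).

For a system of strings with $B=0$, no integration over the plane remains. We may replace $\mathcal F_*$ by the matrix $\mathsf F$ of (19). Put $a={\rm diag}(a_j)$ and $\tilde a=M^{-1}\bar aM$. Appendix B shows that

$$
Z=\mathsf F(1-\mathsf F)+\frac\lambda4\big(a\tilde a+\tilde aa-2M^{-1}a\bar aM\big),\tag{35}
$$

$$
\mathsf F'=\tfrac14\,[a,\tilde a].\tag{36}
$$

The flux of $N$ strings is therefore expressed through $M$ and $M'$ alone, and $M$ obeys the closed ordinary differential equation (36).

For $N=1$, we have $\mathsf F=F$ and $Z=F(1-F)$. Also $cM=mAv^F$, where $v=\lambda/m^2$ and $A=C_F\tan(\Theta/2+\pi/4)$. Using

$$
{\rm Re}\,\frac p{p+mAv^F}=\frac12-\frac12\,\frac{Av^F-A^{-1}v^{1-F}}{Av^F+2+A^{-1}v^{1-F}},
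$$

we reduce (33) to

$$
\Phi^{(I)}=-\frac{e^2F(1-F)}{2\pi|m|}\left[\frac16\Big(F-\frac12\Big)+\frac1{4\pi}\int_1^\infty\!\frac{dv}{v\sqrt{v-1}}\,\frac{Av^F-A^{-1}v^{1-F}}{Av^F+2+A^{-1}v^{1-F}}\right].\tag{37}
$$

This is Eq. (67) of [5], obtained here without a sum over partial waves.

For two strings at a distance $d$, we take $a=\frac12d\,\sigma^3$. The right-hand side of (36) has zero diagonal, so $\mathsf F_{jj}$ is equal to its limit $F_j$ at $\lambda\to\infty$. The reality of $\mathsf F_{11}$ then implies that the phase of $M_{12}$ is constant, and we remove this phase by redefining $u_2$. We can thus write

$$
M=e^\sigma\begin{pmatrix}e^\zeta\cosh y&\sinh y\\ \sinh y&e^{-\zeta}\cosh y\end{pmatrix}.
$$

Let a dot denote $\lambda\,d/d\lambda$, and put $\nu=F_1+F_2$ and $\delta=(F_1-F_2)/2$. The diagonal elements of $\mathsf F$ give $\dot\sigma=\nu/2$ and $\dot\zeta=\delta/\cosh^2y$. The off-diagonal elements are

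$$
\mathsf F_{12}=e^{-\zeta}(\dot y+\delta\tanh y),\qquad \mathsf F_{21}=e^{\zeta}(\dot y-\delta\tanh y).
$$

Equation (36) becomes

$$
\ddot y=\delta^2\,\frac{\tanh y}{\cosh^2y}+\frac{\lambda d^2}8\sinh2y,\qquad y\to0\quad(\lambda\to\infty).\tag{38}
$$

The effective fluxes are $\nu/2\pm\sqrt{\mathcal E}$, where $\mathcal E=\dot y^2+\delta^2/\cosh^2y$. For $\Theta_1=\Theta_2=\pi/2$, we obtain

$$
\Phi^{(I)}=-\frac{e^2\nu}{12\pi|m|}\Big[1-\frac{\nu^2}4-3\langle\mathcal E\rangle\Big].\tag{39}
$$

By (38), $y\ddot y\ge0$, so $y^2$ is a convex function of $\ln\lambda$. Since it tends to zero, $y\dot y\le0$. It follows that

$$
\dot{\mathcal E}=\tfrac14\lambda d^2\,\dot y\sinh2y\le0 .
$$

By scaling, $\mathcal E$ depends only on $\lambda d^2$, and it tends to $\delta^2$ at infinity. Hence $|\Phi^{(I)}|$ is a nondecreasing function of the distance between the strings. Its limit at $d\to\infty$ is the sum of the two single-string values.

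## 6. Discussion of results

Equations (28) and (33) extend the flux formula of [5] from one string to any background of the form (2). The term linear in $\mathcal F$ in (28) is $-e^2\nu/(12\pi|m|)$, which for a regular field is the linear response of the vacuum. The entire nonlinear response is contained in ${\rm Tr}\,\mathcal F^3$. By (30), the thin string studied in [3–5] is extremal: among all fields of one sign with the same total flux, it is screened the least.

Several ingredients of the derivation are known.

- The trace of (18) is the regularized Witten index, computed for regular fields in [2].
- Expressing an orbital magnetic moment through resolvents and their commutators with the coordinates is a standard method in solid-state theory [12, 13].
- The combination in (27) is familiar from the theory of pairs of projections, for whose difference it vanishes [14].
- Equation (36) is the dilation part of the deformation equations of Sato, Miwa and Jimbo [15]. Equation (38) is the Painlevé-type equation of that theory (see also [16]).

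To our knowledge, the identity (27), the flux formulas (28) and (33)–(35), the bounds (30)–(32), and the monotonicity of (39) are new.

A uniform field does not belong to the class (2), but it provides an independent check. Its effective fluxes are

$$
f_n=\frac\lambda{\lambda+2Bn}-\frac\lambda{\lambda+2B(n+1)},\qquad n=0,1,\dots,
$$

each occurring once per flux quantum. For weak fields, $\sum_nf_n^3\simeq4B^2/(5\lambda^2)$. Formula (28) then gives

$$
\frac{B_{(I)}}{e^2}=-\frac B{12\pi|m|}+\frac{B^3}{120\pi|m|^5}+\dots
$$

This is the derivative of the known effective Lagrangian $-B^2/(24\pi|m|)+B^4/(480\pi|m|^5)+\dots$ [17].

Since (27) holds at each $\lambda$, it also applies at temperature $T$ and zero chemical potential. There ${\rm sgn}\,H$ is replaced by $\tanh(H/2T)$. The weight $\frac2\pi\sqrt{\lambda-m^2}$ in (23) becomes $2T$ times the number of frequencies $\omega_k=(2k+1)\pi T$ with $\omega_k^2<\lambda-m^2$. This weight is nonnegative, so (30) remains valid with both bounds multiplied by $\tanh(|m|/2T)$.

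As in [5], we have neglected the back-reaction of the induced field. The bounds (30) concern the total flux of a field of one sign and do not determine the sign of $B_{(I)}$ at a given point. Conical space and impenetrable cores of finite radius [7, 8] are not covered by the present treatment.

## Appendix A

We justify here the operations with traces. The Schatten norms are denoted by $\|\cdot\|_s$. We use the Hölder and interpolation inequalities for these norms [18]. Lengths are measured in units of $1/\kappa$, and the plane is divided into unit squares with centers $i$ and characteristic functions $\chi_i$. The constants $K$ and $\gamma>0$ are then uniform in $\lambda\ge m^2$.

**Local bounds.** Let $P_\mp$ be the Friedrichs extensions of $-\nabla^2\mp B$. They are nonnegative, because their forms are $\|Df\|^2$ and $\|D^\dagger f\|^2$. The forms of $D^\dagger D$ and $DD^\dagger$ extend these by at most $N$ dimensions. Hence $G_{1,2}$ differ from $(P_\mp+\lambda)^{-1}$ by operators of rank at most $N$ and norm at most $1/\lambda$.

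By the diamagnetic inequality, the heat kernels of $P_\mp$ are bounded in modulus by $e^{t\max|B|}$ times the free heat kernel. This has two consequences.

First,

$$
(P_-+\lambda)^{-1}-(P_++\lambda)^{-1}=2(P_-+\lambda)^{-1}B(P_++\lambda)^{-1}
$$

is a product of two Hilbert–Schmidt operators. In the original units its trace norm is $O(1/\lambda)$. Thus $\mathcal F$ is of trace class, and ${\rm Tr}(G_1-G_2)\to0$ as $\lambda\to\infty$.

Second, $\|\chi_ie^{-tP_\mp}\|_2\le Kt^{-1/2}$ for $t\le1$. Interpolation with the operator norm gives $\|\chi_ie^{-tP_\mp}\|_s\le Kt^{-1/s}$. Integrating over $t$ and restoring the finite-rank terms, we find $\|\chi_iG_{1,2}^{1/2}\|_s\le K$ for every $s>2$. Since $U$ is $G_2^{1/2}$ times a contraction,

$$
\|\chi_iU\chi_k\|_s\le K,\qquad \|\chi_iG_{1,2}\chi_k\|_{s/2}\le K\qquad(s>2).\tag{A.1}
$$

A product of such blocks of total order at least 3 is therefore of trace class.

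**Decay.** We use the argument of Combes and Thomas [19]. For a real function $w$,

$$
e^wH_\kappa e^{-w}=H_\kappa+i\boldsymbol\alpha\cdot\boldsymbol\partial w .
$$

The inverse of this operator is uniformly bounded for $|\boldsymbol\partial w|\le\kappa/2$. Hence $\|\chi_iR\chi_k\|\le Ke^{-\gamma|i-k|}$. By interpolation, such a factor can also be inserted in (A.1).

**Locality.** Suppose that two backgrounds coincide, after a gauge transformation, in a disk of radius $\rho$. Let $R$ and $\widehat R$ be their resolvents (11), and let $\theta$ be a cutoff supported in the disk and equal to one except near its edge. Then

$$
R\theta-\theta\widehat R=R\,(i\boldsymbol\alpha\cdot\boldsymbol\partial\theta)\,\widehat R .\tag{A.2}
$$

In the concentric disk of radius $\rho/2$, the blocks of $R-\widehat R$ are therefore $O(e^{-\gamma\rho})$. This holds in the operator norm and, by interpolation, in the norms (A.1).

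**Cyclicity.** For $X=X_1\cdots X_n$, we write

$$
\tau(X)=\sum_{i_1,\dots,i_n}\Big[{\rm Tr}(\chi_{i_1}X_1\chi_{i_2}\cdots\chi_{i_n}X_n\chi_{i_1})-\text{the same for the free field}\Big].\tag{A.3}
$$

Each term is invariant under a simultaneous cyclic shift of the factors and the indices.

Let $|i_1|$ be large. If all the squares lie within a distance $|i_1|/4$ of the first one, we apply (A.2) with the free background. The gauge factors cancel in the closed chain, and the bracket is exponentially small in $|i_1|$. Otherwise the chain has length at least $|i_1|/4$, and each of the two traces is exponentially small in that length.

Thus (A.3) converges absolutely, even with polynomial factors, and $\tau$ is cyclic. The same estimates give the absolute convergence of (20). They are locally uniform in $\lambda$, which permits the differentiation used in Section 3.

**Large $\lambda$.** We return to the original units. A disk of sufficiently small fixed radius meets at most one constituent of the background, that is, one string or the support of $B$. We apply (A.2) in such disks, and in disks of radius $|\mathbf x|/2$ far from the origin.

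It follows that the subtracted diagonals of $G_1^2-G_2^2$ and $UG_1$ are sums of those for the separate constituents, up to a remainder. The integral of the modulus of this remainder with weight $1+|\mathbf x|$ is $O(e^{-\gamma\kappa})$. This is the additivity used in (21).

**Interchange of integrations.** For any point $\mathbf x_0$ and any decaying function $b$,

$$
\int d^2x\,|b|\le\frac12\int d^2x\,|\mathbf x-\mathbf x_0|\,|\boldsymbol\partial b| .\tag{A.4}
$$

For an isolated string, $\int d^2x\,|b_\lambda|$ is thus finite, and by scaling it is proportional to $\lambda^{-2}$.

For a regular field, the local heat-kernel expansion gives $(De^{-tD^\dagger D})(\mathbf x,\mathbf x)=O(1)$ uniformly as $t\to0$, the leading term being proportional to $\partial_{\bar z}B$. Hence $(UG_1)(\mathbf x,\mathbf x)=O(\lambda^{-2})$, with exponential decay outside the support of $B$.

By additivity and (A.4), $\int d^2x\,|b_\lambda|=O(\lambda^{-2})$ for the full background. The double integral leading to (24) therefore converges absolutely. The regularizing factor $|H|^{-t}$ replaces the weight in (23) by a constant times $(\lambda-m^2)^{(1-t)/2}$. The integral converges for $-1<t<3$, so we may set $t=0$.

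It remains to consider the second term in (33). Let $u_j^{(1)}$ be the solution (15) for the $j$th string, and let $\theta$ be a cutoff around that string. Then

$$
u_j=\theta u_j^{(1)}-\mathring G\,(D^\dagger D+\lambda)\,\theta u_j^{(1)} .
$$

The second term is exponentially small in $\kappa$. By (14), $M$ is therefore diagonal and given by (15), up to exponentially small corrections.

The matrix $p(p+CM)^{-1}$ is similar, through $M^{1/2}$, to a matrix of norm at most $|p/\omega|$. At large $|\omega|$, the contribution of the frequencies $\pm\omega$ to $B_{(I)}$ thus reduces to a sum of single-string terms whose $L^1$ norms are $O(1/\lambda)$. This is integrable over $\omega$. There is no singularity at $\omega=0$, since zero is not an eigenvalue of $H$.

## Appendix B

Here $B=0$, and $G=\mathring G$ coincides with the operator $G_2$ of $H_*$.

Applying (7) to the pairs $(g,f)=(\mathbf v,z\mathbf u)$ and $(\mathbf v,\bar z\mathbf u)$, we obtain

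$$
(\mathbf v,z\mathbf v)+\lambda(\mathbf u,z\mathbf u)=2\pi Ma,
$$

$$
(\mathbf v,\bar z\mathbf v)+\lambda(\mathbf u,\bar z\mathbf u)-2(\mathbf v,\mathbf u)=2\pi M\bar a .
$$

Subtracting the adjoint of the second relation from the first gives

$$
(\mathbf u,\mathbf v)=\pi(Ma-aM).\tag{B.1}
$$

The row $z\mathbf u-\mathbf ua$ has $\xi=0$, and the row $\bar z\mathbf v-\mathbf v\tilde a$ has $\eta=\bar aM-M\tilde a=0$. Acting on them with $D^\dagger D+\lambda$ and $DD^\dagger+\lambda$, respectively, we get $2\mathbf v$ and $2\lambda\mathbf u$. Therefore

$$
z\mathbf u=\mathbf ua+2G\mathbf v,\qquad \bar z\mathbf v=\mathbf v\tilde a+2\lambda G\mathbf u .\tag{B.2}
$$

The boundary values $\xi(\mathbf u)$ and $\eta(\mathbf w)$, where $\mathbf w=\mathbf vM^{-1}$, do not depend on $\lambda$. Differentiating the equations for $\mathbf u$ and $\mathbf w$ thus gives $\mathbf u'=-G\mathbf u$ and $\mathbf w'=-G\mathbf w$. By (14), $(\mathbf u,\mathbf u)=2\pi M'$ and $(\mathbf w,\mathbf w)=2\pi(\lambda M^{-1})'$. One more differentiation yields

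$$
(\mathbf u,G\mathbf u)=-\pi M'',\qquad (\mathbf v,G\mathbf v)=-\pi M(\lambda M^{-1})''M .\tag{B.3}
$$

From the definition (19),

$$
\lambda^2M^{-1}M''=\lambda\mathsf F'-\mathsf F(1-\mathsf F),\qquad
\lambda(\lambda M^{-1})''M=-\lambda\mathsf F'-\mathsf F(1-\mathsf F).
$$

We can now evaluate (34) in two ways. The second relation in (B.2), together with (B.1) and (B.3), gives

$$
Z=\mathsf F(1-\mathsf F)-\lambda\mathsf F'+\frac\lambda2\big(a\tilde a-M^{-1}a\bar aM\big).\tag{B.4}
$$

Writing $(\mathbf u,\bar z\mathbf v)=(z\mathbf u,\mathbf v)$ and using the first relation in (B.2) instead, we find

$$
Z=\mathsf F(1-\mathsf F)+\lambda\mathsf F'+\frac\lambda2\big(\tilde aa-M^{-1}a\bar aM\big).\tag{B.5}
$$

The half-sum of (B.4) and (B.5) is (35), and their difference is (36).

## References

1. A. J. Niemi and G. W. Semenoff, Phys. Rev. Lett. **51**, 2077 (1983).
2. D. Bollé, F. Gesztesy, H. Grosse, W. Schweiger and B. Simon, J. Math. Phys. **28**, 1512 (1987).
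3. P. Górnicki, Ann. Phys. (N.Y.) **202**, 271 (1990).
4. E. G. Flekkøy and J. M. Leinaas, Int. J. Mod. Phys. A **6**, 5327 (1991).
5. Yu. A. Sitenko, Phys. At. Nucl. **60**, 2102 (1997); erratum **62**, 1084 (1999); hep-th/9909204.
6. Ph. de Sousa Gerbert, Phys. Rev. D **40**, 1346 (1989).
7. E. R. Bezerra de Mello, V. B. Bezerra, A. A. Saharian and V. M. Bardeghyan, arXiv:1008.1743.
8. Yu. A. Sitenko and V. M. Gorkavenko, arXiv:1908.02058.
9. A. I. Milstein and I. S. Terekhov, arXiv:1008.3749.
10. M. P. Fry, hep-th/9606037.
11. M. Persson, math/0604066.
12. K.-T. Chen and P. A. Lee, Phys. Rev. B **84**, 205137 (2011).
13. H. Schulz-Baldes and S. Teufel, arXiv:1201.4812.
14. J. Avron, R. Seiler and B. Simon, J. Funct. Anal. **120**, 220 (1994).
15. M. Sato, T. Miwa and M. Jimbo, Publ. RIMS **15**, 577 and 871 (1979).
16. D. Bernard and A. LeClair, Nucl. Phys. B **426**, 534 (1994); corrected version, hep-th/9402144.
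17. A. N. Redlich, Phys. Rev. D **29**, 2366 (1984).
18. B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (American Mathematical Society, 2005).
19. J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
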